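\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Bouncing ball on a table with piecewise quadratic displacement: the chaotic bands are mixing attractors for every coefficient of restitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact impact map of a ball bouncing on a table with piecewise quadratic displacement is studied. For every coefficient of restitution $0<R<1$, and at every amplitude in an interval just above the critical one, it is proved that each integer $1\le k<(1+R^2)/(1-R^2)$ gives a chaotic attractor. This attractor is the closure of the unstable manifold of a $2$-cycle. It has two components, dense transverse homoclinic points, and a Lyapunov exponent with an explicit positive lower bound. It carries a single physical measure, which is exponentially mixing up to period two and governs almost every orbit starting near the fixed point that has lost stability.
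\end{abstract}

\section{Introduction}

In mechanical systems with impacts, periodic motion can turn into irregular motion at once, with no cascade of period doublings. Such transitions are commonly traced to border collisions \cite{dB}. It is much harder to prove that the resulting motion is chaotic for typical initial conditions, since a homoclinic orbit alone gives only an invariant set that need not attract.

A ball bouncing on a vibrating table is the standard example. Holmes \cite{Holmes} found horseshoes in the high-bounce approximation, and Mar\`o \cite{Maro} constructed chaotic invariant sets for the exact map. For elastic impacts and a table with a velocity jump, Zhou \cite{Zhou} proved ergodicity and exponential mixing of the high-energy limit map.

Okni\'nski and Radziszewski \cite{OR} studied inelastic impacts with a piecewise quadratic table. At $R=0.85$ they observed six chaotic bands above a critical amplitude $\gamma_{cr}$. They computed $\gamma_{cr}$ and the critical $2$-cycles, and inferred from simulations that homoclinic structures created from these cycles produce the bands. Okishio, Ito and Kitahata \cite{OIK} later explained the absence of period doubling: the doubled orbit can exist only at $\gamma_{cr}$. In both papers the chaos itself is a numerical observation. Here we prove it for all $0<R<1$, and we determine the structure and statistics of the bands. We know of no earlier proof of a mixing chaotic attractor for an exact bouncing ball map with $0<R<1$.

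The problem leads to a nonlinear perturbation of the border-collision normal form \cite{NY}, with traces $\tau_L,\tau_R$ and determinants $\delta_L,\delta_R$. For the unperturbed normal form, robust chaos \cite{BYG} has been established in parts of the region $\tau_L>1+\delta_L$. The results include Sinai--Ruelle--Bowen measures \cite{Gl}, by way of \cite{Young}, and Devaney chaos \cite{GS}. Our case has $\tau_L=1+\delta_L$. Moreover, \cite{GS} requires the moduli of the two stable eigenvalues to have sum less than $1$, which fails here for $R$ near $1$. Simpson and Glendinning \cite{SG} include nonlinear terms and obtain a positive Lyapunov exponent, but they assume $\delta_R>\tau_R^2/4$, which never holds here. The general theory of piecewise hyperbolic maps \cite{DL,BG} yields finitely many physical measures, mixing up to a period, and leaves their number and periods undetermined.

Section 2 describes the model and states the result. Section 3 derives the map near the critical cycles, constructs the homoclinic structure, and proves the statistical properties. Section 4 discusses the scope of the result.

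\section{Bouncing ball: quadratic motion of the table}

We use the units of \cite{OR}, in which the table has period $1$ and the acceleration of gravity is $2$. With $a=16\gamma$, the height of the table is the periodic $C^1$ function
\begin{equation}
h(T)=\begin{cases}-aT(T-\frac12),&0\le T\le\frac12\quad\text{(concave arc)},\\
a(T-\frac12)(T-1),&\frac12\le T\le1\quad\text{(convex arc)}.\end{cases}
\end{equation}
Let $T_i$ be the impact times, $V_i$ the velocities just after impact, and $\Delta_i=T_{i+1}-T_i$. The Poincar\'e map $P:(T_i,V_i)\mapsto(T_{i+1},V_{i+1})$ is given by
\begin{equation}
\begin{aligned}
h(T_{i+1})&=h(T_i)+V_i\Delta_i-\Delta_i^2,\\
V_{i+1}&=-R(V_i-2\Delta_i)+(1+R)\dot h(T_{i+1}),
\end{aligned}\label{P}
\end{equation}
where $\Delta_i$ is the smallest positive solution. We call $T$ modulo $1$ the phase, and phase $0$ the corner. Near a flight with transversal ends and no contact in between, $P$ is bi-Lipschitz. Put
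\begin{gather*}
q=\frac{1-R}{1+R},\qquad c=\frac{q}{1+q^2}=\frac{1-R^2}{2(1+R^2)},\\
\gamma_{cr}=\frac{1+q^2}{16}=\frac{1+R^2}{8(1+R)^2},\qquad \e=16(\gamma-\gamma_{cr}).
\end{gather*}
For an integer $1\le k<1/(2c)$, let $t_k$ be the unique root in $(0,1)$ of
\begin{equation}
t+c(1-t^2)=\frac1{2k}.\label{tk}
\end{equation}

\begin{theorem}\label{main}
Let $0<R<1$, and let $k$ be an integer with $1\le k<(1+R^2)/(1-R^2)$. There are $\e_0,C>0$ and a neighbourhood $\mathcal N$ of the critical fixed point $(T,V)=(\frac14-\frac{kc}2,k)$ such that the following holds for every $0<\e<\e_0$.
\begin{enumerate}
\item[(a)] $P$ has a saddle $2$-cycle with one impact on the convex arc. The closure $\Lambda_k$ of its unstable manifold has exactly two connected components, which $P$ interchanges. They lie within $C\e$ of the critical $2$-cycle, whose phases are $kt_k$ and $0$. Each projects onto an interval of phases of length between $\e/C$ and $C\e$. Transverse homoclinic points are dense in $\Lambda_k$.
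\item[(b)] $\Lambda_k$ is the support of a nonatomic ergodic probability measure $\nu_k$. For Lebesgue almost every point of a neighbourhood of $\Lambda_k$, and of $\mathcal N$, the orbit approaches $\Lambda_k$ and the time averages of all continuous functions converge to their $\nu_k$-averages.
\item[(c)] On each component, $P^2$ has exponential decay of correlations for Lipschitz functions.
\item[(d)] For $\nu_k$-almost every point, and Lebesgue almost every point of the sets in (b),
\[
\liminf_{n\to\infty}\frac1n\ln\|DP^n\|\ \ge\ \frac{\ln3}{8}\,\frac{1-R^2}{1+R^2}.
\]
\end{enumerate}
\end{theorem}

The mean flight time on $\Lambda_k$ is $k$, so these attractors are distinct. Thus at least $\lceil(1+R^2)/(1-R^2)\rceil-1$ chaotic attractors coexist throughout an interval of amplitudes. This number is six at $R=0.85$ and tends to infinity as $R\to1$.

\section{Analytical results}

\subsection{Fixed points and critical $2$-cycles}

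For a flight from $T$ to $T'=T+\Delta$, the speeds relative to the table at departure and arrival are
\[
w(T,T')=\Delta+\frac{h(T')-h(T)}{\Delta}-\dot h(T),\qquad
u(T,T')=\Delta-\frac{h(T')-h(T)}{\Delta}+\dot h(T').
\]
Equations (\ref{P}) become
\begin{equation}
w(T_i,T_{i+1})=R\,u(T_{i-1},T_i).\label{rec}
\end{equation}
Consider two alternating impacts on concave arcs $k$ periods apart. Write their phases as
\[
T_{1,2}=\frac14-\frac{k\zeta(1-t^2)}{2a}\pm\frac{kt}2,\qquad |t|<1,
\]
so that $\Delta_{1,2}=k(1\mp t)$. At the first impact the outgoing and incoming relative speeds are
\[
w_1=k[1+(a-1)t-\zeta(1+t)],\qquad u_1=k[1-(a-1)t+\zeta(1-t)].
\]
Replacing $t$ by $-t$ gives $w_2,u_2$. Hence (\ref{rec}) reads $q-\zeta\pm t(a-1-q\zeta)=0$, that is,
\[
\zeta=q,\qquad t\,\e=0 .
\]
For $t=0$ we recover the fixed points of \cite{OR}. The necessity of $\e=0$ for $t\ne0$ is the observation of \cite{OIK}. At $\e=0$ there is a whole arc of solutions, with
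\begin{equation}
\begin{gathered}
T_2(t)=\tfrac14-\tfrac k2\,[t+c(1-t^2)],\qquad T_1(t)=T_2(-t),\\
u_{1,2}=k(1+q)(1\mp qt)>0 .
\end{gathered}\label{arc}
\end{equation}
The function $T_2$ is decreasing, and $T_1+T_2<\frac12$. So both phases lie in $[0,\frac12)$ for $|t|\le t_k$. At $t=t_k$ we obtain the critical $2$-cycle, with $T_1=kt_k$ and $T_2=0$. It is the cycle labelled $m=k-1$ in \cite{OR}. The left side of (\ref{tk}) equals $(1+R^4)/2>\frac12$ at $t=R^2$, so
\begin{equation}
0<t_k<R^2.\label{tbound}
\end{equation}

These flights have no intermediate contacts. On concave arcs the gap between ball and table has second derivative $2q^2>0$. It is therefore positive on the rest of the departure arc $[0,\frac12]$, and on the arrival arc $[k,k+\frac12]$ before the impact. It follows that the height of the ball on $(\frac12,k)$ is at least $(T-\frac12)(k-T)$. This exceeds $h$ on convex arcs, where $h\le0$. Intermediate concave arcs occur only for $k\ge2$, and there this bound is at least $\frac12>\gamma_{cr}=\max h$. The impacts are transversal, so nearby flights are also free of contacts.

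\subsection{The map near a critical $2$-cycle}

We linearize (\ref{rec}) about a solution (\ref{arc}), in the impact times and in $a$. The derivatives are
\begin{align*}
w_T&=w/\Delta-2-\ddot h(T),& w_{T'}&=u/\Delta,& a\,w_a&=w-\Delta,\\
u_T&=-w/\Delta,& u_{T'}&=2-u/\Delta+\ddot h(T'),& a\,u_a&=u-\Delta.
\end{align*}
Let $\xi_i$ be $u_i$ times the variation of $T_i$. With $a=1+q^2$ we get
\[
\frac{\xi_{i+1}+R\xi_i}{\Delta_i}+R\,\frac{\xi_i+R\xi_{i-1}}{\Delta_{i-1}}
-\frac{(1+R)(2+\ddot h(T_i))}{u_i}\,\xi_i=\frac{\e}{a}(\Delta_i-R\Delta_{i-1}).
\]
Multiply by $k(1-t^2)$. For concave impacts near $T_1$ and $T_2$, respectively, this gives
\begin{equation}
\begin{aligned}
(1+t)\xi_{i+1}+c_1\xi_i+R^2(1-t)\xi_{i-1}&=e_1,\\
(1-t)\xi_{i+1}+c_2\xi_i+R^2(1+t)\xi_{i-1}&=e_2,
\end{aligned}\label{lin}
\end{equation}
where
\[
c_{1,2}=2R+\frac{(1-R)^2(1-t^2)}{1\mp qt},\qquad
e_{1,2}=\frac{\e}{a}k^2(1+R)(1-t^2)(q\mp t).
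\]
At $t=t_k$ the second impact may move to the convex arc. Then $\ddot h$ increases by $4a$, and $c_2$ decreases by $4(1+R^2)(1-t^2)/(1+qt)$.

Eliminating the impacts near $T_1$ from (\ref{lin}) yields
\begin{multline*}
(1-t^2)(\xi_{i+2}+R^4\xi_{i-2})\\
=[c_1c_2-2R^2(1+t^2)]\,\xi_i+[1-t+R^2(1+t)]\,e_1-c_1e_2 .
\end{multline*}
Define $H=[1+R^2-t(1-R^2)]/(1-qt)>0$. Direct multiplication, with the concave value of $c_2$, shows that
\begin{gather*}
c_1=(1+qt)H,\qquad 1-t+R^2(1+t)=(1-qt)H,\\
c_1c_2=4R^2+(1-R^2)^2(1-t^2).
\end{gather*}
Let $X_n$ be minus the phase variation of the $n$-th impact near $T_2$, and write $X^+=\max(X,0)$. To first order,
\begin{equation}
X_{n+1}=\mu\e+(1+\delta)X_n-KX_n^+-\delta X_{n-1},\label{nf}
\end{equation}
where
\begin{equation}
\delta=R^4,\qquad K=4(1+R^2)H,\qquad \mu=\mu(t)=\frac{k(1+R)^2\,tH}{1+qt}.\label{coef}
\end{equation}
The term with $K$ belongs to the case $t=t_k$. If only the concave parabolas are used, (\ref{nf}) holds without it for all $|t|<1$.

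Now take $t=t_k$. Then $\mu>0$, and (\ref{tbound}) gives $1+R^4<H<1+R^2$. Consequently, for all admissible $R$ and $k$,
\begin{equation}
4(1+\delta)<K<4(1+R^2)^2.\label{Kbound}
\end{equation}

To make (\ref{nf}) precise, consider a state just after an impact near $T_1$. Extend the concave parabolas past the corner. Let $-X$ and $-X^-$ be the phases at which the outgoing flight, and the incoming flight traced backwards, meet them. Since $c_1\neq0$, these two times determine the middle one through (\ref{rec}). So $(X,X^-)$ are analytic coordinates, depending analytically on $\e$.

The next impact is on the concave arc if $X\le0$ and on the convex arc if $X\ge0$. The two parabolas are tangent at the corner. Hence the true phase of this impact is $-X+O(X^2)$, and the next value of $X^-$ is $X+O(X^2)$. Thus $P^2$ is continuous and has two analytic branches, whose linear parts are given by (\ref{nf}).

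In the variables $(x,y)=(X,X^-)/(\mu\e)$, the map $P^2$ becomes a map $f$ close to
\begin{equation}
g(x,y)=\bigl(1+(1+\delta)x-Kx^+-\delta y,\ x\bigr).\label{g}
\end{equation}
Write $f_\pm,g_\pm$ for the branches used on $\pm x\ge0$, and $\Sigma=\{x=0\}$. Taylor's formula gives
\begin{equation}
f_\pm-g_\pm=O(\e)\ \text{ in $C^2$ on each bounded set},\qquad f_+=f_-\ \text{ on }\Sigma.\label{close}
\end{equation}
The next two subsections use only (\ref{close}), $0<\delta<1$ and $K>4(1+\delta)$.

\subsection{Homoclinic structure}

Put $b=K-1-\delta>3(1+\delta)$, $p=x-y$ and $Z=x-\delta y$. Under $g$,
\begin{equation}
p'=\delta p+1-Kx^+,\qquad x'\le\delta p+1,\qquad Z'=Z+1-Kx^+.\label{pZ}
\end{equation}
The first two relations show that eventually $x,y\le M:=1+1/(1-\delta)$. From then on $Z'\ge Z-KM$. Moreover, $Z<-M$ forces $x<0$ and $Z'=Z+1$. So eventually $Z\ge-(K+1)M$, and $x_n=\delta x_{n-1}+Z_n$ is eventually bounded below by a fixed constant. All waiting times are uniform on bounded sets.

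Fix a sufficiently large closed square $B\supset[-1,1]^2$. Then $g^n(B)\subset\operatorname{int}B$ for all $n\ge n_0$. For small $\e$ the same holds for $f$ when $n_0\le n<2n_0$, and hence for all $n\ge n_0$. The set $U=\bigcup_{n\ge0}f^n(B)$ is compact and forward invariant, and lies in a square $B'$ independent of $\e$. By the relation for $Z$, orbits of $f$ from $U$, and of $g$ from $B'$, spend a uniformly bounded number of consecutive steps in $x\le0$.

Call a nondegenerate segment \emph{flat} if its slope $m$ satisfies $|m|\le1$. The length $|W|$ of a curve will always mean the length of its projection on the $x$-axis. The branch $g_-$ multiplies the length of a flat segment by $1+\delta-\delta m\ge1$. The branch $g_+$ multiplies it by $b+\delta m\ge b-\delta>3$. The modulus of the new slope is the reciprocal of this factor, so the image is flat. The map $g$ has the saddle $z_*=(x_*,x_*)$, where $x_*=1/K$.

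The following lemma is the geometric core of the proof. The idea of growing a segment until it joins the two axes is due to Misiurewicz \cite{Mi}. When dissipation is weak, such a segment can miss the local stable manifold. The descent in Step 3 deals with this.

\begin{lemma}\label{cross}
Every flat segment has an interior point whose $g$-orbit avoids $\Sigma$ and converges to $z_*$.
\end{lemma}

\begin{proof}
A \emph{descendant} of a segment is obtained by repeatedly passing to a subsegment on one side of $\Sigma$ and applying $g$. An interior point of a descendant comes from an interior point of the original segment, and its earlier iterates avoid $\Sigma$. So it suffices to find the required point on a descendant. A \emph{bridge of depth} $A>0$ is a flat segment from $(0,-A)$ to $(Q,0)$ with $Q\ge1$. Flatness gives $Q\ge A$.

\emph{Step 1: a criterion for a bridge.} For a point with $x\le0$, let $L_j$ be the first coordinate of its image under $g_-^j$. The differences $p_j=L_j-L_{j-1}$ satisfy $p_j=\delta p_{j-1}+1$, with $p_0=x-y$. If $L_j\ge0$ for some $j\ge1$, then $p_i\ge0$ for some $1\le i\le j$, and all later differences are at least $1$. Thus
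\begin{equation}
j\ge1,\ L_j\ge0\quad\Longrightarrow\quad L_{j+1}\ge L_j+1.\label{mono}
\end{equation}
Suppose a flat segment in $\{x\le0\le y\}$ contains a point with $L_n>0$ and a point with $L_{n+1}\le0$, where $n\ge1$. By (\ref{mono}) and continuity, it contains a point with $L_n=0$ and a different point with $L_{n+1}=0$. At both of these, and hence between them, $L_0,\dots,L_n\le0$. So $g^{n+1}=g_-^{n+1}$ maps this subsegment onto a bridge. Its depth is a value of $p_{n+1}$, and is at most $n+1$ because $p_0\le0$.

\emph{Step 2: some descendant is a bridge.} On $\{x\le0\}$ the time $N=\min\{j:L_j>0\}$ is finite and has convex level sets. So there is a descendant $W$ in $\{x\ge0\}$, and $g(W)\subset\{y\ge0\}$. If $N$ takes at least three values on $g(W)\cap\{x\le0\}$, Step 1 applies with $n$ the least of them.

Otherwise $g(W)$ splits into at most three segments. Each lies in $\{x\ge0\}$ or is carried there without being cut or shortened. This gives a descendant in $\{x\ge0\}$ of length at least $\frac{b-\delta}3|W|$. Since $b-\delta>3$ and orbits are bounded, this alternative cannot recur forever.

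\emph{Step 3: descent.} The image of a bridge joins $(1+\delta A,0)$ to $(1-bQ,Q)$. It crosses $\Sigma$ at the height
\[
y_0=\frac{Q(1+\delta A)}{\delta A+bQ}\le\frac{1+\delta A}{b}.
\]
Put $v=\delta y_0$ and suppose $v>\frac34$. Let $n=\lfloor2v\rfloor\ge1$. Since $b/\delta>6$,
\begin{equation}
\delta A>6v-1>2v+2\ge n+2.\label{deep}
\end{equation}
With $G_j=1+\delta+\dots+\delta^{j-1}$ we have
\[
L_j=x+\delta G_jp_0+\sum_{i=1}^jG_i,\qquad \frac{j+1}2\,G_j\le\sum_{i=1}^jG_i\le jG_j ,
\]
because $G_i$ increases and $G_i/i$ decreases. At $(0,y_0)$ this gives $L_n\ge G_n(\frac{n+1}2-v)>0$. At $(1-bQ,Q)$ we have $p_0<-A$, so $L_{n+1}<G_{n+1}(n+1-\delta A)<0$. Step 1 and (\ref{deep}) produce a bridge of depth at most $n+1<A-1$. After finitely many repetitions we reach a bridge with $v\le\frac34$.

\emph{Step 4: crossing the stable manifold.} The eigenvalues of $Dg_+$ are $-\lambda$ and $-s$, where $\lambda+s=b$ and $\lambda s=\delta$. Here $\lambda>3$ and $0<s<\frac13$. The function $\omega=x+sy-1/(1+\lambda)$ satisfies $\omega\circ g_+=-\lambda\omega$. It is positive at $(1+\delta A,0)$. At $(0,y_0)$ it equals $v/\lambda-1/(1+\lambda)<0$.

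So the image of the bridge has an interior point with $\omega=0$ and $x,y>0$. There $x<1/(1+\lambda)=(1+s)x_*$, and hence $|x-x_*|<x_*$. On the line $\omega=0$ the map $g_+$ multiplies $x-x_*$ by $-s$. This orbit therefore stays in $x>0$ and converges to $z_*$.
\end{proof}

We now pass to $f$, with $\e$ small. Let $\W$ be the set of graphs $y=\psi(x)$ in $U$, over compact intervals, such that $|\psi'|\le1+\sqrt\e$ and $\psi'$ has Lipschitz constant at most $\sqrt\e$. For two graphs over the same interval put
\[
d(W,\tilde W)=\max\bigl(\sup|\psi-\tilde\psi|,\ \sup|\psi'-\tilde\psi'|\bigr).
\]
Along a graph on one side of $\Sigma$, with $\tau=1+\delta$ or $\tau=-b$, the image satisfies
\[
\frac{dx'}{dx}=\tau-\delta\psi'+O(\e),\qquad \frac{dy'}{dx}=1+O(\e),\qquad
\frac{d^2y'}{dx'^2}=\frac{\delta\psi''+O(\e)}{(dx'/dx)^3}\quad\text{a.e.}
\]
So the image belongs to $\W$. The expansion $|dx'/dx|$ is at least $1-\sqrt\e$ on the left and at least $3$ on the right.

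Next take two such graphs at distance $d$, and points over $x,\tilde x$ whose images have the same abscissa. Then $(1-\sqrt\e)|x-\tilde x|\le(\delta+O(\e))d$. The heights of the images differ by at most $|x-\tilde x|+O(\e)d$. The new slope is $1/(\tau-\delta\psi')$, up to an error that is $O(\e)$ in $C^1$ as a function of position and slope. Therefore, over their common interval,
\begin{equation}
d(fW,f\tilde W)\le(\delta+O(\sqrt\e))\,d\le\delta_1d,\qquad \delta_1=\tfrac{1+\delta}2 .\label{contr}
\end{equation}
The endpoints of the two images, and the expansions at matching points, differ by $O(d)$.

For $W\in\W$, the image $f^nW$ consists of pieces $W_i\in\W$, at most one for each left--right itinerary. Integrating with respect to $x$, we have
\begin{equation}
\int_W\phi\circ f^n=\sum_i\int_{W_i}\phi\,J_i,\label{change}
\end{equation}
where $J_i$ is the reciprocal of the expansion. Runs on the left are bounded, so the expansion grows exponentially, uniformly in $\e$. The logarithm of the one-step expansion has Lipschitz constant $O(\sqrt\e)$. Summing a geometric series shows that $\ln J_i$ does too. Writing $\bar J_i=\sup J_i$, we get
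\[
\bar J_i\le2\inf J_i,\qquad \Var J_i\le3\bar J_i .
\]
Here $\Var$ denotes total variation after extension by zero.

The next two lemmas follow the pattern of growth and coupling arguments for billiards \cite{CM}.

\begin{lemma}\label{growth}
There are $C_0$ and $\theta<1$, independent of small $\e$, such that
\[
S_n(W):=\sum_i\bar J_i\le C_0(\theta^n+|W|)\qquad(W\in\W,\ n\ge0).
\]
\end{lemma}

\begin{proof}
Consider $N$ steps of the $g$-orbit of $z\in B'$, and let $r$ of them have $x>0$. Then $r\to\infty$ as $N\to\infty$, uniformly in $z$. By (\ref{mono}), only the first and last points of a run in $x\le0$ can lie on $\Sigma$. So at most $2r+2$ of the $N$ points do.

For small $\e$, the $f$-itineraries of points near $z$ can branch only at these times. Each such time contributes a factor at most $(1+\frac13)/(1-\sqrt\e)$ to $S_N$. For $W$ near $z$ we obtain
\[
S_N(W)\le(1-\sqrt\e)^{-N}3^{-r}\left(\tfrac43\right)^{2r+2}
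=(1-\sqrt\e)^{-N}\,\tfrac{16}9\left(\tfrac{16}{27}\right)^r .
\]
Fix $N$ large. By compactness there is $\ell_0>0$ such that $S_N(W)\le\frac12$ whenever $|W|\le\ell_0$ and $\e$ is small. Subdividing gives $S_N(W)\le\frac12(1+|W|/\ell_0)$ for every $W$. Since $\sum_i\bar J_i|W_i|\le2|W|$,
\[
S_{n+N}(W)\le\sum_i\bar J_i\,S_N(W_i)\le\tfrac12S_n(W)+|W|/\ell_0 .
\]
Iterating this inequality proves the lemma.
\end{proof}

Put $r_*=x_*/2$ and $I_*=[x_*-r_*,x_*+r_*]$. Call a curve in $\W$ \emph{central} if it is a graph over $I_*$ with $|\psi(x_*)-x_*|\le r_*$. Its point over $x_*$ is mapped to an abscissa within $\delta r_*+O(\e)$ of $x_*$, and its expansion is at least $3$. So its image extends beyond both ends of $I_*$, and has height within $r_*/3+O(\e)$ of $x_*$ over $x_*$. The part of the image over $I_*$ is thus central.

By (\ref{contr}), this graph transform is a contraction. Its fixed curve $W_*\subset f(W_*)$ is a local unstable manifold of the saddle $z_\e=z_*+O(\e)$ of $f_+$. Let $m_W$ denote the probability measure $dx/|W|$ on $W$.

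\begin{lemma}\label{minor}
For all small $\e$ the following holds.
\begin{enumerate}
\item[(i)] Every $W\in\W$ meets the stable manifold of $z_\e$ transversally, at a point whose forward orbit avoids $\Sigma$.
\item[(ii)] For each $\eta>0$ there is $c_\eta\in(0,1)$ such that, for every $W\in\W$ and all $n\ge n(W,\eta)$,
\[
f^n_*m_W=c_\eta\pi+(1-c_\eta)\pi'.
\]
Here $\pi,\pi'$ are averages of measures $m_V$ with $V\in\W$, and $\pi$ involves only curves with $d(V,W_*)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=1/(4C_0)$. Pieces of $f^nW$ shorter than $\ell$ carry mass at most $\ell S_n(W)/|W|$. This is at most $\frac12$ once $\theta^n\le|W|$.

Take a flat segment in $B'$ of length at least $\ell$. By Lemma \ref{cross} and the expansion near $z_*$, some iterate of $g$ maps a small interior subsegment, without meeting $\Sigma$, onto a segment over $[x_*-\frac32r_*,x_*+\frac32r_*]$ with $|\psi(x_*)-x_*|<r_*/2$. For small $\e$, the same iterate of $f$ then produces a central curve from every nearby curve of $\W$.

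These flat segments form a compact family, and each curve of $\W$ of length at least $\ell$ is $O(\sqrt\e)$-close to one of them. Also, central curves reproduce themselves. So there is a single $n_1$ such that, for all small $\e$, the $n_1$-th image of every such curve has a piece containing a central curve.

By nested intervals, a central curve has an interior point that stays on central curves forever. This bounded orbit of $f_+$, a map $C^1$-close to a hyperbolic affine map, converges to $z_\e$. The stable slope at $z_\e$ is close to $-1/s<-3$, so the intersection is transverse. This proves (i).

For (ii), apply the graph transform until all central curves are $\eta$-close to $W_*$. The number of steps after reaching length $\ell$ is bounded in terms of $\eta$, derivatives are bounded, and $\bar J_i\le2\inf J_i$. So the image of the measure on each long piece dominates a fixed fraction of its mass times some $m_V$ with $d(V,W_*)\le\eta$. What remains has nonnegative densities of bounded variation on finitely many curves. Decomposing these densities into level sets writes the remainder as a multiple of an average of measures $m_V$.
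\end{proof}

Define
\[
\Lambda=\overline{\bigcup_{n\ge0}f^nW_*}.
\]
This set is connected and invariant, and lies in $\operatorname{int}B$. Lemma \ref{minor}(i), applied to subcurves of $W_*$, shows that transverse homoclinic points are dense in it.

\subsection{Chaotic bands and their statistics}

Fix a small $\e>0$; constants in the spectral argument may depend on it. The operator $\T\phi=\phi\circ f$ preserves Lipschitz functions on $U$. We adapt to it the norms of Demers and Liverani \cite{DL}:
\begin{gather*}
|\phi|_w=\sup_W\Bigl|\int_W\phi\Bigr|,\qquad
|\phi|_s=\sup_W|W|^{-1/2}\Bigl|\int_W\phi\Bigr|,\\
|\phi|_t=\sup_{W\ne\tilde W}d(W,\tilde W)^{-1/2}\Bigl|\int_W\phi-\int_{\tilde W}\phi\Bigr| .
\end{gather*}
The last supremum is over pairs with the same interval.

A weight $\rho$ of bounded variation is a signed superposition of indicators of intervals, namely the components of its level sets. Their integrated number is at most $\Var\rho$, and their integrated length is $\|\rho\|_1$. With the Cauchy--Schwarz inequality this gives
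\begin{equation}
\begin{gathered}
\Bigl|\int_W\phi\rho\Bigr|\le|\phi|_w\Var\rho,\qquad
\Bigl|\int_W\phi\rho\Bigr|\le|\phi|_s(\|\rho\|_1\Var\rho)^{1/2},\\
\Bigl|\int_W\phi\rho-\int_{\tilde W}\phi\rho\Bigr|\le|\phi|_t\,d(W,\tilde W)^{1/2}\Var\rho .
\end{gathered}\label{cake}
\end{equation}

\begin{lemma}\label{LY}
With $C$ independent of $n$,
\begin{gather*}
|\T^n\phi|_w\le C|\phi|_w,\qquad
|\T^n\phi|_s\le C\theta^{n/2}|\phi|_s+C_n|\phi|_w,\\
|\T^n\phi|_t\le C\delta_1^{n/2}|\phi|_t+C_n|\phi|_s .
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from (\ref{change}), (\ref{cake}) and Lemma \ref{growth}. It also gives the second bound for curves with $|W|>\theta^n$. For shorter curves use $\sum_i\|J_i\|_1=|W|$:
\[
\Bigl|\int_W\T^n\phi\Bigr|\le|\phi|_s\sum_i(3\bar J_i\|J_i\|_1)^{1/2}
\le|\phi|_s\bigl(3|W|S_n(W)\bigr)^{1/2}\le C\theta^{n/2}|W|^{1/2}|\phi|_s .
\]

For the third bound let $d=d(W,\tilde W)$, and pair the pieces with the same itinerary. Apply (\ref{contr}) and the sentence after it inductively. Each pair has a common interval $I_i$, possibly empty, which omits length at most $C_nd$ from either piece. Over $I_i$ the distance is at most $\delta_1^nd$, and $|J_i-\tilde J_i|\le C_nd$.

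Give both pieces the weight $J_i\mathbf 1_{I_i}$. By (\ref{cake}), the resulting differences sum to at most $3S_n(W)(\delta_1^nd)^{1/2}|\phi|_t$. There are at most $2^{n+1}$ remaining weights, each with $L^1$ norm at most $C_nd$ and variation at most $C_n$. Together they contribute at most $C_nd^{1/2}|\phi|_s$, after enlarging $C_n$.
\end{proof}

Choose $N$ large and then $\kappa>0$ small, and put $\|\phi\|=|\phi|_s+\kappa|\phi|_t$. Lemma \ref{LY} gives $\|\T^N\phi\|\le\frac12\|\phi\|+C|\phi|_w$. Hence $\T$ is power bounded, and
\begin{equation}
\|\T^{jN}\phi\|\le2^{-j}\|\phi\|+C|\phi|_w\qquad(j\ge0).\label{DF}
\end{equation}
Let $\mathcal B$ be the completion of the complex Lipschitz functions for $\|\cdot\|$, modulo elements of norm zero.

Say that two curves are $\eta$-close if their intervals have endpoints within $\eta$, and $d\le\eta$ over the common part. If $\|\phi\|\le1$, the integrals of $\phi$ over such curves differ by $O(\eta^{1/2})$. By the Arzel\`a--Ascoli theorem, $\W$ has a finite $\eta$-net for each $\eta$. So the unit ball of $\mathcal B$ is totally bounded for $|\cdot|_w$.

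We use Hennion's theorem \cite{He} in the following form. Let an operator be bounded both for a Banach norm and for a continuous seminorm $|\cdot|_w$ in which the unit ball is totally bounded. If it satisfies (\ref{DF}), then its essential spectral radius is at most $2^{-1/N}$.

\begin{lemma}\label{gap}
There are an $f$-invariant probability measure $\nu$ and $\vartheta<1$ such that $\|\T^n\phi-\nu(\phi)\|\le C\vartheta^n\|\phi\|$ for every Lipschitz $\phi$.
\end{lemma}

\begin{proof}
Put $a_n(W)=m_W(\T^n\phi)$ and
\[
D=\sup_{W,\tilde W\in\W}\ \limsup_{n\to\infty}|a_n(W)-a_n(\tilde W)|\le2\sup|\phi| .
\]
If $d(V,W_*)\le\eta$, power boundedness gives $|a_n(V)-a_n(W_*)|\le C\|\phi\|\eta^{1/2}$ for all $n$. Apply Lemma \ref{minor}(ii) to $W$ and $\tilde W$ at a common time. Fatou's lemma yields
\[
D\le2c_\eta C\|\phi\|\eta^{1/2}+(1-c_\eta)D .
\]
Thus $D\le2C\|\phi\|\eta^{1/2}$ for every $\eta$, and $D=0$. Using the finite nets, we get $|\T^n\phi-a_n(W_*)|_w\to0$. By (\ref{DF}), $\T^n\phi\to0$ in the quotient of $\mathcal B$ by the constants.

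On this quotient, Hennion's theorem shows that the spectrum of modulus at least $1$ belongs to a finite-dimensional spectral subspace. The projection onto that subspace annihilates every vector whose iterates tend to zero. Such vectors are dense, so the subspace is trivial. The spectral radius on the quotient is therefore less than $1$.

Hence there are constants $k_n$ with $\|\T^n\phi-k_n\|\le C\vartheta^n\|\phi\|$. Applying $\T$ shows that $|k_{n+1}-k_n|\le C\vartheta^n\|\phi\|$. Their limit $\nu(\phi)$ equals $\lim_n m_W(\phi\circ f^n)$ for every $W$. It is a positive, normalized, invariant functional, so it defines the required measure.
\end{proof}

We now read off the properties of $\nu$.

\emph{Support.} Taking $W=W_*$ gives $\operatorname{supp}\nu\subset\Lambda$. Lemma \ref{minor}(ii) shows that every ball centred on $W_*$ has positive measure. The support is closed and forward invariant, so it equals $\Lambda$.

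\emph{Regularity.} The first bound of Lemma \ref{LY} gives $|\nu(\phi)|\le C|\phi|_w$. If $\phi$ depends only on $x$, then $|\phi|_w\le\|\phi\|_1$. So the $x$-marginal of $\nu$ has a bounded density. In particular $\nu$ has no atoms and $\nu(\Sigma)=0$.

\emph{Mixing.} Let $\phi,\chi$ be Lipschitz, with $\nu(\phi)=0$. By (\ref{cake}) and Lemma \ref{gap},
\begin{equation}
|\nu(\chi\,\T^n\phi)|\le C|\chi\,\T^n\phi|_w\le C\vartheta^n\|\chi\|_{\rm Lip}\|\phi\|_{\rm Lip}.\label{mix}
\end{equation}

\emph{Time averages.} For real $\phi$ with $\nu(\phi)=0$ and $i\le j$,
\[
\Bigl|\int_W\T^i\phi\;\T^j\phi\Bigr|\le|\T^i(\phi\,\T^{j-i}\phi)|_w\le C_\phi\vartheta^{j-i}.
\]
So the time average over $n$ steps has mean square $O(1/n)$ on $W$. By the Borel--Cantelli lemma it tends to zero almost everywhere along $n=m^2$. Boundedness of $\phi$ extends this to all $n$. Using a countable dense set of functions, and Fubini's theorem on horizontal segments, we find that time averages converge to $\nu$ for almost every point of $B$.

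Lemma \ref{gap} with $\phi=\operatorname{dist}(\cdot,\Lambda)$ gives $\sum_n\int_W\phi\circ f^n<\infty$. So almost every orbit from $B$ also approaches $\Lambda$.

\emph{Lyapunov exponent.} For $f$, relations (\ref{pZ}) hold with errors $O(\e)$. Since $Z$ is bounded, long time averages of $x^+$ equal $1/K+O(\e)$. Also $\limsup x_n\le1/(1-\delta)+O(\e)$. Every orbit in $U$ therefore visits $x>0$ with lower frequency at least $(1-\delta)/K-O(\e)$. Following a horizontal tangent vector, we obtain
\begin{equation}
\liminf_{n\to\infty}\frac1n\ln\|Df^n\|\ge\frac{1-\delta}{K}\ln3-O(\sqrt\e)\label{lyap}
\end{equation}
along every orbit that avoids $\Sigma$. The excluded set is $\nu$-null. It is also Lebesgue null, since it meets each curve of $\W$ in a countable set.

We return to the ball. Regard $\Lambda$ and $\nu$ in the original coordinates, and set
\[
\Lambda_k=\Lambda\cup P\Lambda,\qquad \nu_k=\tfrac12(\nu+P_*\nu).
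\]
The two sets are connected and lie within $O(\e)$ of the two distinct points of the critical cycle. The phase near the corner is $-\mu\e x+O(\e^2)$. By (\ref{lin}), the other phase is
\[
\text{const}+\frac{\mu\e u_2}{c_1u_1}\bigl[(1+t_k)x+R^2(1-t_k)y\bigr]+O(\e^2).
\]
Both vary by at least $\e/C$ along $W_*$, with $C$ independent of $\e$. This completes the proof of Theorem \ref{main}(a).

Inequality (\ref{mix}) gives (c) and the ergodicity of $\nu_k$. Halving (\ref{lyap}) and using the strict upper bound in (\ref{Kbound}) gives (d). Everything is now proved except the assertions about $\mathcal N$.

\subsection{Passage from the fixed point to the band}

It remains to show that almost every orbit from $\mathcal N$ enters the square $B$ of the rescaled coordinates. This suffices, because preimages of null sets under the maps involved are null.

Use the extended concave parabolas for all impacts. Near the arc (\ref{arc}), this auxiliary motion agrees with the true one until a phase first becomes negative. Let $X_n$ now be minus the phase of every second impact. Since $c_1>0$, there is an analytic recurrence $X_{n+1}=\Phi(X_n,X_{n-1},\e)$ near the arc, extended slightly past $t=\pm t_k$. Let $\chi_n$ be the deviation of $X_n$ from its value at the fixed point, and let $v_n=X_n-X_{n-1}$.

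The function $\Phi(X,X,\e)-X$ vanishes when $\e=0$ and when $\chi=0$. Hence
\begin{equation}
v_{n+1}=\alpha v_n+\e\beta\chi_n,\qquad \chi_{n+1}=\chi_n+v_{n+1},\label{drift}
\end{equation}
where $\alpha,\beta$ are analytic functions of the state and of $\e$. On the arc at $\e=0$, equations (\ref{arc}) and (\ref{nf}) give
\[
\alpha=\delta,\qquad \chi=\tfrac k2\,t(1-ct),\qquad \beta\chi=\mu(t).
\]
By (\ref{coef}), $\beta>0$ there, including at $t=0$. So in a fixed thin neighbourhood of the arc, and for small $\e$, we have $0<\alpha\le\delta_1$ and $\beta\ge\beta_0>0$. In particular the fixed point is a saddle for $\e>0$. Moreover,
\begin{equation}
|v_n|\le\delta_1^n|v_0|+C\e,\label{slow}
\end{equation}
with $C$ independent of $\e$. If $\mathcal N$ is small, an orbit can thus leave this neighbourhood only past an end of the arc, after a phase has become negative.

Suppose an orbit never leaves. If $\chi_nv_n>0$ for some $n$, then (\ref{drift}) preserves this inequality and multiplies $|\chi_n|$ by at least $1+\e\beta_0$ at each step. This is impossible. Hence $\chi_nv_n\le0$ always, so $|\chi_{n-1}|=|\chi_n|+|v_n|$ and $\sum|v_n|<\infty$. By (\ref{drift}), the orbit converges to the saddle fixed point. Such orbits form a null set.

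Almost every orbit therefore reaches a first negative phase. To do so it must travel a distance bounded away from zero. By (\ref{slow}) this takes at least a constant times $1/\e$ steps, and by then $|v_n|\le C'\e$. The same estimate applies to the orbit shifted by one impact, so we may assume that the first negative phase is $-X_n$. Then
\[
X_{n-1}\le0<X_n,\qquad X_n-X_{n-1}\le C'\e .
\]
The state at the preceding impact has rescaled coordinates of modulus at most $C'/\mu$. This constant depends on neither $B$ nor $\e$, so $B$ can be chosen at the outset to contain all such states. Theorem \ref{main} is proved. \qed

\section{Discussion and closing remarks}

The transition at $\gamma_{cr}$ has the same form for every $0<R<1$. At the critical amplitude an arc of $2$-cycles joins the fixed point to the corner. Just above it, typical nearby orbits drift along this arc and are captured at its end by a chaotic attractor. The widths of its two subbands are of order $\gamma-\gamma_{cr}$, while its Lyapunov exponent stays bounded away from zero. No periodic windows or further splittings of the band occur for $0<\e<\e_0$. This proves the homoclinic scenario proposed in \cite{OR} and explains the number six found there. It also shows that the chaos is attracting and has unique, exponentially mixing statistics.

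Sections 3.3 and 3.4 do not depend on the mechanical model. They give a unique, exponentially mixing physical measure in the trapping region for small continuous piecewise $C^2$ perturbations of the border-collision normal form with
\[
\delta_L=\delta_R=\delta\in(0,1),\qquad \tau_L=1+\delta,\qquad \tau_R<-3(1+\delta),
\]
however weak the dissipation.

The result has three limits. The number $\e_0$ depends on $R$ and $k$ and has not been estimated, so no particular amplitude in the diagrams of \cite{OR} is certified. Attraction to $\Lambda_k$ is proved for almost every nearby orbit, not for every one. Finally, other attractors, for example chattering motions, may coexist with the $\Lambda_k$.

\begin{thebibliography}{99}
\bibitem{dB} M. di Bernardo, C.J. Budd, A.R. Champneys, P. Kowalczyk, \emph{Piecewise-Smooth Dynamical Systems: Theory and Applications}, Springer, 2008.
\bibitem{Holmes} P.J. Holmes, The dynamics of repeated impacts with a sinusoidally vibrating table, J. Sound Vib. 84 (1982) 173--189.
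\bibitem{Maro} S. Mar\`o, Chaotic dynamics in an impact problem, arXiv:2004.09948.
\bibitem{Zhou} J. Zhou, A piecewise smooth Fermi--Ulam pingpong with potential, arXiv:1912.01154.
\bibitem{OR} A. Okni\'nski, B. Radziszewski, Simple model of bouncing ball dynamics: displacement of the table assumed as quadratic function of time, Nonlinear Dyn. 67 (2012) 1115--1122; arXiv:1010.2886.
\bibitem{OIK} Y. Okishio, H. Ito, H. Kitahata, Local bifurcation structure of a bouncing ball system with a piecewise polynomial function for table displacement, arXiv:2004.10633.
\bibitem{NY} H.E. Nusse, J.A. Yorke, Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems, Physica D 57 (1992) 39--57.
\bibitem{BYG} S. Banerjee, J.A. Yorke, C. Grebogi, Robust chaos, Phys. Rev. Lett. 80 (1998) 3049--3052.
\bibitem{Gl} P. Glendinning, Robust chaos revisited, Eur. Phys. J. Special Topics 226 (2017) 1721--1738.
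\bibitem{Young} L.-S. Young, Bowen--Ruelle measures for certain piecewise hyperbolic maps, Trans. Amer. Math. Soc. 287 (1985) 41--48.
\bibitem{GS} I. Ghosh, D.J.W. Simpson, Robust Devaney chaos in the two-dimensional border-collision normal form, Chaos 32 (2022); arXiv:2111.12893.
\bibitem{SG} D.J.W. Simpson, P.A. Glendinning, Inclusion of higher-order terms in the border-collision normal form: persistence of chaos and applications to power converters, Physica D 462 (2024) 134131.
\bibitem{DL} M.F. Demers, C. Liverani, Stability of statistical properties in two-dimensional piecewise hyperbolic maps, Trans. Amer. Math. Soc. 360 (2008) 4777--4814.
\bibitem{BG} V. Baladi, S. Gou\"ezel, Banach spaces for piecewise cone hyperbolic maps, J. Mod. Dyn. 4 (2010) 91--137.
\bibitem{Mi} M. Misiurewicz, Strange attractors for the Lozi mappings, Ann. New York Acad. Sci. 357 (1980) 348--358.
\bibitem{CM} N. Chernov, R. Markarian, \emph{Chaotic Billiards}, Amer. Math. Soc., 2006.
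\bibitem{He} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, Proc. Amer. Math. Soc. 118 (1993) 627--634. See also H. Hennion, L. Herv\'e, Lecture Notes in Mathematics 1766, Springer, 2001.
\end{thebibliography}

\end{document}
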